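\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Forb}{\mathit{Forb}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pl}{\mathrm{pl}}

\title{When are almost all cancellative triple systems tripartite?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triple system is $F_5$-free if it has no three edges of the form $123$, $124$, $345$. Balogh and Mubayi showed that the proportion of $F_5$-free triple systems on $[n]$ that are not tripartite is at most $2^{O(n)-2n^2/45}$. We determine this proportion up to a factor $1+o(1)$. We also solve the problem for a prescribed number of edges. For every $m$ between $n$ and the Tur\'an number of $F_5$, a uniformly random $F_5$-free triple system with $m$ edges is tripartite with probability
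$$\exp\big(-3m\,e^{-d^2-2d}\big)+o(1),\qquad\text{where } d=9m/n^2 .$$
In particular, there is a sharp threshold at $m\sim\frac{\sqrt2}{9}n^2\sqrt{\log n}$. Both results hold for cancellative triple systems as well.

The proofs combine hypergraph containers and the stability theorem of Keevash and Mubayi with a weighted count of the pairs of vertices that violate a tripartition.
\end{abstract}

\section{Introduction}

Erd\H os, Kleitman and Rothschild \cite{EKR} proved that almost all triangle-free graphs are bipartite. Their theorem has since been refined in two directions. One concerns the exceptions: Pr\"omel, Schickinger and Steger \cite{PSS} showed that almost all of them become bipartite when one vertex is deleted. The other concerns graphs with a given number $m$ of edges. Following Pr\"omel and Steger \cite{PS}, Osthus, Pr\"omel and Taraz \cite{OPT} showed that the conclusion holds above a sharp threshold $m\sim\frac{\sqrt3}{4}n^{3/2}\sqrt{\log n}$. Balogh, Morris, Samotij and Warnke \cite{BMSW} extended this to all cliques, and Jenssen, Perkins and Potukuchi \cite{JPP} found the critical window for triangles. In this paper we carry out both refinements for triple systems.

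\medskip
\noindent{\bf Definition.} {\em Let $F_5=\{123,124,345\}$. We write $\Forb(n,F_5)$ for the family of triple systems on $[n]$ with no copy of $F_5$, and $\Forb(n,m,F_5)$ for the subfamily of those with $m$ edges.}
\medskip

A triple system is \emph{tripartite} if its vertices can be split into three parts, each of which meets every edge once. Let $T(n)$ be the number of tripartite systems on $[n]$, and $T(n,m)$ the number of these with $m$ edges. Let $\tau(H)$ be the least number of edges whose deletion makes $H$ tripartite. A system is \emph{cancellative} if it has no three distinct edges of the form $uvx$, $uvy$, $xyz$, where $z\in\{u,v\}$ is allowed. Thus tripartite systems are cancellative, and cancellative systems are $F_5$-free. Bollob\'as \cite{Bol} proved that the largest cancellative system on $[n]$ has
$$s(n)=\left\lfloor\frac n3\right\rfloor\left\lfloor\frac{n+1}3\right\rfloor\left\lfloor\frac{n+2}3\right\rfloor$$
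edges, and Frankl and F\"uredi \cite{FF} proved the same for $F_5$-free systems when $n$ is large.

A general theorem of Nagle and R\"odl \cite{NR} gives $|\Forb(n,F_5)|=2^{s(n)+o(n^3)}$. After Person and Schacht \cite{PSch} had found the typical structure of triple systems without a Fano plane, Balogh and Mubayi \cite{BM} proved that, for some constant $C$,
\begin{equation}\label{eq:BM}
|\Forb(n,F_5)|<\Big(1+2^{Cn-2n^2/45}\Big)T(n).
\end{equation}
For a given number of edges, the best result we know of is approximate. Balogh, Morris and Samotij \cite[Section 8]{BMS} showed that if $m\ge C(\delta)n^2$, then almost every $H\in\Forb(n,m,F_5)$ has $\tau(H)\le\delta m$.

Our first result replaces the error term in \eqref{eq:BM} by its asymptotic value.

\begin{theorem}\label{thm:dense}
Let $c_n=\frac19,\frac1{27},\frac4{81}$ for $n\equiv0,1,2\pmod 3$, respectively. Then
$$|\Forb(n,F_5)|=\left(1+(c_n+o(1))\,n^3\,3^{-\lfloor n/3\rfloor}\Big(\frac34\Big)^{\lfloor n/3\rfloor\lfloor (n+1)/3\rfloor}\right)T(n).$$
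Almost every $H\in \Forb(n,F_5)$ that is not tripartite has $\tau(H)=1$.
\end{theorem}

So the constant $2/45=0.0444\ldots$ in \eqref{eq:BM} should be $\frac19\log_2\frac43=0.0461\ldots$. Our main result treats every number of edges from $n$ up to the maximum. Logarithms without a base are natural.

\begin{theorem}\label{thm:sparse}
For $n\le m\le s(n)$, put $d=9m/n^2$ and $\mu=3m\,e^{-d^2-2d}$. Then, uniformly in $m$,
$$\frac{T(n,m)}{|\Forb(n,m,F_5)|}=e^{-\mu}+o(1).$$
If $\mu\to c\in(0,\infty)$ and $H$ is uniformly random in $\Forb(n,m,F_5)$, then $\tau(H)$ converges in distribution to a Poisson variable with mean $c$.
\end{theorem}

All our lower bounds count cancellative systems, so both theorems remain true with ``cancellative'' in place of ``$F_5$-free''. Since $\mu=\frac13n^2d\,e^{1-(d+1)^2}$, Theorem \ref{thm:sparse} gives the threshold and its window.

\begin{corollary}
Let $m^*=\frac{\sqrt2}9n^2\sqrt{\log n}$, and fix $\eta>0$ and $t\in\mathbb R$. The proportion of tripartite systems in $\Forb(n,m,F_5)$ tends to $0$ if $n\le m\le(1-\eta)m^*$, and to $1$ if $m^*\le m\le s(n)$. It tends to $\exp\big(-\frac{\sqrt2}3e^{1-t}\big)$ if
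$$m=\frac{n^2}9\left(\sqrt{2\log n+\tfrac12\log\log n+t+o(1)}-1\right).$$
\end{corollary}

The formula for $\mu$ has a simple explanation. Take three equal parts and a tripartite system with $m$ edges, so that its density is $q=27m/n^3$. About $n^3/9$ triples $xyz$ have $x,y$ in one part and $z$ in another, and $qn^3/9=3m$. Such a triple can be added if the links of $x$ and $y$ are disjoint and neither $xz$ nor $yz$ lies in an edge. The first condition has probability about $e^{-d^2}$. The second, which has no counterpart for graphs, has probability about $e^{-2d}$. The work lies in showing that no other obstruction matters.

Some lower bound on $m$ is needed, because almost all triple systems with $o(n)$ edges are acyclic and hence tripartite. We do not study the range $m<n$, where the problem is that of strongly $3$-colouring an ordinary random triple system.

A related question asks when every largest $F_5$-free subsystem of a random triple system is tripartite. Araujo, Balogh and Luo \cite{ABL}, improving on \cite{BBHL}, showed that this happens at density of order $\sqrt{\log n}/n$, the same order as in Theorem \ref{thm:sparse}. Hoshen \cite{Hos} recently found the sharp threshold in the corresponding problem for the Fano plane. These results concern largest subsystems rather than typical ones, and we do not use them.

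Several of our ideas come from earlier work. We follow \cite{BM} in passing through stability and a lower density condition before excluding bad vertices, and the factor $3/4$ for a bad pair already appears there. Applying Janson's inequality to a bounded-degree subgraph of the defects is a method of \cite{BMSW}, which builds on \cite{PS,OPT}. The use of weights and the form of the Poisson limit follow \cite{JPP}. The main additional steps are a short encoding of the links of bad vertices, which works at all densities at once (Section \ref{sec:vertex}), and the analysis of bad edges that share a pair (Sections \ref{sec:onepair} and \ref{sec:window}).

\section{Stability}\label{sec:stab}

Both theorems rest on one structural statement, which we now formulate. We identify a graph or triple system with its edge set, and we always assume that $n$ is large.

Let $P=\{V_1,V_2,V_3\}$ consist of three disjoint subsets of $[n]$. A triple is \emph{crossing} if it has one vertex in each $V_i$, and \emph{bad} if it has at least two vertices in some $V_i$. Let $K_P$ be the set of crossing triples and let $N_P=|K_P|$. A \emph{bad pair} of a system $H$ is a pair that lies inside some $V_i$ and inside some edge of $H$. The graph of bad pairs is denoted by $J_P(H)$.

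We call $P$ a \emph{partition} if it covers $[n]$. In that case every triple is crossing or bad. Partitions are unordered and may have empty parts. A partition is \emph{balanced} if $\big||V_i|-n/3\big|\le\sqrt n$ for all $i$, and \emph{equitable} if its part sizes differ by at most one.

Given $0<p<1$, put
$$\lambda=\frac p{1-p},\qquad L=\log(1+\lambda)=-\log(1-p)\ge p.$$
The \emph{weight} of a family $\cA$ of triple systems is $w(\cA)=\sum_{H\in\cA}\lambda^{|H|}$. For $p=1/2$ this is $|\cA|$. A \emph{$p$-random} subset of a set $K$ contains each element independently with probability $p$. If $G$ is such a subset and $\cA$ is a family of subsets of $K$, then
\begin{equation}\label{eq:weight}
w(\cA)=e^{L|K|}\Pr(G\in\cA)\le e^{L|K|}.
\end{equation}
We fix the constants
$$\alpha=10^{-3},\qquad\beta=10^{-9},\qquad\eps=10^{-19},$$
and we consider all $p<1$ that satisfy
\begin{equation}\label{eq:p}
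p^2n^2\ge17.9\log n.
\end{equation}
In particular $Ln\to\infty$. All estimates below are uniform in such $p$.

\begin{theorem}\label{thm:stable}
Assume \eqref{eq:p}. Apart from a family of weight at most $e^{L(s(n)-n^2/13)}$, every $H\in\Forb(n,F_5)$ has a balanced partition $P$ for which $J_P(H)$ has maximum degree at most $2\beta n$.
\end{theorem}

We prove this in Section \ref{sec:most}.

\section{Hypergraph Containers}

We need three published results. The first is the container theorem \cite{BMS,ST}. We quote \cite[Theorem 2.3]{ST} for $F_5$, whose density parameter $\max_{F'\subset F_5,\,|F'|>1}(|F'|-1)/(v(F')-3)$ equals $1$.

\begin{theorem}[Saxton--Thomason]\label{thm:ST}
For every $\xi>0$ there is $c>0$ such that the following holds for large $n$. For each $H\in\Forb(n,F_5)$ there are subsystems $R_1,\dots,R_h$ of $H$, with $h\le c$ and $\sum|R_i|\le cn^2$, and a triple system $C\supset H$ on $[n]$ that depends only on $(R_1,\dots,R_h)$ and has at most $\xi n^5$ copies of $F_5$.
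\end{theorem}

\begin{theorem}[Removal lemma \cite{Gow,NRS,RS}]\label{thm:removal}
For every $\nu>0$ there is $\xi>0$ such that, for large $n$, a triple system on $[n]$ with at most $\xi n^5$ copies of $F_5$ can be made $F_5$-free by deleting at most $\nu n^3$ edges.
\end{theorem}

\begin{theorem}[Keevash--Mubayi \cite{KM}]\label{thm:KM}
For every $\delta>0$ there is $\nu>0$ such that, for large $n$, every $H\in\Forb(n,F_5)$ with at least $(1/27-2\nu)n^3$ edges has $\tau(H)\le\delta n^3/2$.
\end{theorem}

We use them in the following combined form.

\begin{lemma}\label{lem:cont}
For every $\delta>0$ there is $\nu>0$ such that, for large $n$, there is a collection $\cC$ of pairs $(R,C)$ of triple systems with these properties.
\begin{enumerate}
\item[(i)] Every $H\in\Forb(n,F_5)$ satisfies $R\subset H\subset C$ for some $(R,C)\in\cC$.
\item[(ii)] For each $(R,C)\in\cC$, either $|C|\le(1/27-\nu)n^3$, or some partition $P$ satisfies $|C\setminus K_P|\le\delta n^3$ and $N_P\ge(1/27-2\delta)n^3$.
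\item[(iii)] If \eqref{eq:p} holds, then $\sum_{(R,C)\in\cC}\lambda^{|R|}\le e^{o(Ln^3)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\nu\le\delta/2$ from Theorem \ref{thm:KM} and then $\xi$ from Theorem \ref{thm:removal}. Apply Theorem \ref{thm:ST} and put $R=\bigcup R_i$. This gives (i). If $|C|>(1/27-\nu)n^3$, delete $\nu n^3$ edges to destroy all copies of $F_5$ and apply Theorem \ref{thm:KM}. This gives (ii).

Each $R$ arises from $e^{O(n^2)}$ tuples. Also $\sum_{t\le u}x^t/t!\le(ex/u)^u$ for $x\ge u$, so
$$\sum_{(R,C)\in\cC}\lambda^{|R|}\le e^{O(n^2)}\sum_{t\le cn^2}\frac{(\lambda n^3)^t}{t!}\le e^{O(n^2)}(e\lambda n/c)^{cn^2}.$$
Since $\lambda=pe^L\le Le^L$, we have $\log(\lambda n)\le\log(Ln)+L=o(Ln)$, and (iii) follows.
\end{proof}

\section{Most $F_5$-free triple systems have no bad vertex}\label{sec:most}

In this section we prove Theorem \ref{thm:stable}. We assume \eqref{eq:p} throughout.

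\subsection{Inequalities}

We use the inequalities of Chernoff, Harris and Janson; see \cite[Chapter 2]{JLR}. A graph $\Gamma$ with maximum degree at most $\Delta$ has at most $\Delta|\Gamma|$ unordered pairs of adjacent edges. Janson's inequality therefore gives
\begin{equation}\label{eq:janson}
\Pr(\text{a $p$-random subset of $V(\Gamma)$ is independent})\le\exp\big(-(1-\Delta p)p^2|\Gamma|\big)
\end{equation}
for any $p\in(0,1)$. Comparing power series shows that
\begin{equation}\label{eq:series}
-\log(1-p^2)\ge pL/2.
\end{equation}
We have $n^3/27-n\le s(n)\le n^3/27$. Finally, if a partition $P$ has a part of size $n/3+t$, where $t$ may be negative, then
\begin{equation}\label{eq:unbal}
N_P\le\Big(\frac n3+t\Big)\Big(\frac n3-\frac t2\Big)^2=\frac{n^3}{27}-\frac{t^2(n-t)}4\le\frac{n^3}{27}-\frac{t^2n}{12}.
\end{equation}

\subsection{The cost of a bad pair}

Define
$$(D,\Lambda)=\begin{cases}\big(\lfloor\alpha/p\rfloor,\ (1-4\alpha)p^2n^2/9\big)&\text{if }p\le\alpha,\\ \big(1,\ \alpha Ln^2/60\big)&\text{if }p>\alpha,\end{cases}
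\qquad\qquad\rho=n^2e^{-(1-\alpha)\Lambda}.$$
For $p\le\alpha$ we have $D\ge\alpha/(2p)$ and $L\le 2p$. Together with \eqref{eq:p}, this shows that in both cases
\begin{equation}\label{eq:facts}
D\Lambda\ge\alpha Ln^2/60,\qquad D=o(n),\qquad Ln=o(\Lambda),\qquad\rho\le n^{1/45}.
\end{equation}

For every graph $J$ on $[n]$, fix a subgraph $J^*$ that is maximal subject to having maximum degree at most $D$. A vertex is \emph{saturated} if it has degree $D$ in $J^*$. There are at most $2|J^*|/D$ saturated vertices, and every edge of $J\setminus J^*$ contains one of them.

In the next two lemmas, $P$ consists of three disjoint sets whose sizes are within $2\eps n$ of $n/3$. It need not be a partition.

\begin{lemma}\label{lem:cost}
Let $B$ be a set of bad triples, let $J=J_P(B)$, and let $G$ be a $p$-random subset of $K_P$. Then $B\cup G$ is $F_5$-free with probability at most $e^{-\Lambda|J^*|}$.
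\end{lemma}

\begin{proof}
For each $xy\in J^*$ choose an edge $xyz\in B$. Let $u,v\ne z$ lie one in each of the two parts that do not contain $x$ and $y$. We call the pair of triples $\{xuv,yuv\}$ a \emph{conflict}. It forms a copy of $F_5$ with $xyz$. Thus, if $B\cup G$ is $F_5$-free, then $G$ is independent in the graph $\Gamma$ on $K_P$ whose edges are the conflicts. Each pair in $J^*$ gives at least $(1-\alpha)n^2/9$ conflicts, and $\Gamma$ has maximum degree at most $3D$.

If $p\le\alpha$, then $3Dp\le3\alpha$ and the lemma follows from \eqref{eq:janson}. If $p>\alpha$, then $J^*$ is a matching, and some part contains a third of its edges. These edges give at least $|J^*|n^2/30$ pairwise disjoint conflicts. By \eqref{eq:series}, the probability is at most $(1-p^2)^{|J^*|n^2/30}\le e^{-\Lambda|J^*|}$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $j\ge0$. Consider the $F_5$-free systems $H$ in which every edge is crossing or bad, and for which $J=J_P(H)$ has maximum degree at most $2\beta n$ and $|J^*|=j$. Their total weight is at most $e^{LN_P}\rho^j/j!$.
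\end{lemma}

\begin{proof}
There are at most $n^{2j}/j!$ choices for $J^*$. To specify $J$ it then suffices to give the neighbourhoods of the saturated vertices, which can be done in at most $2^{2nj/D}$ ways. Moreover $|J|\le j+4\beta nj/D$.

Each bad edge contains a pair of $J$. So, given $J$, the possible sets $B$ of bad edges have total weight at most $e^{Ln|J|}$. By \eqref{eq:weight} and Lemma \ref{lem:cost}, for each $B$ the possible sets of crossing edges have total weight at most $e^{LN_P-\Lambda j}$. The weight in question is therefore at most
$$e^{LN_P}\,\frac{n^{2j}}{j!}\exp\left(j\Big(Ln+\frac{2n+4\beta Ln^2}D-\Lambda\Big)\right).$$
Since $2n\le\beta Ln^2$, \eqref{eq:facts} shows that the fraction in the exponent is at most $300\beta\Lambda/\alpha=0.3\alpha\Lambda$. Also $Ln\le0.7\alpha\Lambda$, and the lemma follows.
\end{proof}

\subsection{Lower Density}

\begin{definition}\label{def:dense}
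A partition $U=\{U_1,U_2,U_3\}$ is \emph{lower dense} for $H$ if the following hold.
\begin{enumerate}
\item[(i)] $\big||U_i|-n/3\big|\le\eps n$ for every $i$.
\item[(ii)] If $\{i,j,k\}=\{1,2,3\}$ and $Y\subset U_i$ has size at least $\eps n$, then all but at most $\eps n^2$ of the pairs in $U_j\times U_k$ form an edge of $H$ with some vertex of $Y$.
\item[(iii)] At most $\eps n$ vertices have degree at least $\beta n$ in $J_U(H)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dense}
There is an absolute constant $\nu'>0$ such that the $F_5$-free systems with no lower dense partition have total weight at most $e^{L(s(n)-\nu'n^3)}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cont} with $\delta=\eps^2/100$ and fix $(R,C)\in\cC$. We bound the weight of the systems in question that satisfy $R\subset H\subset C$. If $|C|\le(1/27-\nu)n^3$, it is at most $\lambda^{|R|}e^{L(1/27-\nu)n^3}$.

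Otherwise let $U$ be the partition given by Lemma \ref{lem:cont}(ii). By \eqref{eq:unbal} it satisfies (i) of Definition \ref{def:dense}, so (ii) or (iii) fails. Write $H\setminus R=B_0\cup G$ with $B_0\subset C\setminus K_U$ and $G\subset K_U$. The sets $B_0$ have total weight at most $e^{L\delta n^3}$. Fix $B_0$. This determines the set $B$ of bad edges of $H$ and the graph $J=J_U(H)$. We now bound the probability that a $p$-random subset of $K_U$ is a possible value of $G$.

Suppose first that (iii) fails. Then at least $\eps n$ vertices are saturated. Indeed, either every vertex of degree at least $\beta n$ is saturated, or one of them is not and so has at least $\beta n-D\ge\eps n$ saturated neighbours. Hence $|J^*|\ge\eps nD/2$. As $B\cup G$ is $F_5$-free, Lemma \ref{lem:cost} and \eqref{eq:facts} bound the probability by $\exp(-\eps\alpha Ln^3/120)$.

Suppose next that (iii) holds, so that (ii) fails. Then there are a set $Y\subset U_i$ of at least $\eps n$ vertices and a set $Q\subset U_j\times U_k$ of at least $\eps n^2$ pairs such that $G$ contains none of the $|Y||Q|$ triples that they form. This has probability at most $3\cdot2^{n+n^2}e^{-\eps^2Ln^3}$.

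In both cases the probability is at most $e^{-\eps^2Ln^3/2}$. By \eqref{eq:weight}, the weight belonging to $(R,C)$ is at most $\lambda^{|R|}e^{L(1/27+\delta-\eps^2/2)n^3}$. Summing over $\cC$ and using Lemma \ref{lem:cont}(iii) completes the proof.
\end{proof}

\subsection{Encoding the bad vertices}\label{sec:vertex}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By Lemma \ref{lem:dense} it suffices to consider $F_5$-free systems $H$ with a lower dense partition $U=\{U_1,U_2,U_3\}$. Call two vertices \emph{neighbours} if some edge of $H$ contains both. Let $X$ be the set of vertices with at least $\beta n$ neighbours in their own part, so that $|X|\le\eps n$. Let $W\subset X$ be the set of vertices with at least $\beta n$ neighbours in each of the three parts. These are the \emph{bad vertices}.

Remove $W$, and move each vertex of $X\setminus W$ to a part $U_i$ in which it has fewer than $\beta n$ neighbours. We obtain disjoint sets $P=\{V_1,V_2,V_3\}$ that cover $[n]\setminus W$ and satisfy $U_i\setminus X\subset V_i\subset U_i\cup X$. Their sizes are within $2\eps n$ of $n/3$, and $J_P(H)$ has maximum degree at most $\beta n+|X|\le2\beta n$. If $W=\emptyset$ and $P$ is balanced, then $H$ satisfies the conclusion of the theorem. It remains to bound the weight of the other systems.

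Fix $P$, which determines $W$. Split $H$ into three sets:
\begin{itemize}
\item $H_0$, the edges that are crossing or bad for $P$;
\item $H_1$, the edges $xab$ with $x\in W$ and with $a,b$ in different parts of $P$;
\item $H_2$, the edges with at least two vertices in $W$.
\end{itemize}
By Lemma \ref{lem:sum}, the possible $H_0$ have total weight at most $e^{LN_P+\rho}$. The possible $H_2$ have total weight at most $e^{L|W|^2n}\le e^{\beta L|W|n^2}$.

\medskip
\noindent{\bf Claim.} {\em Given $P$, $H_0$ and $x\in W$, the possible sets of edges of $H_1$ through $x$ have total weight at most $e^{7\beta Ln^2}$.}
\medskip

To prove this, divide $[n]$ once and for all into at most $2/\beta$ intervals of length at most $\beta n$. Let $\{i,j,k\}=\{1,2,3\}$. The vertex $x$ has at least $\beta n/2$ neighbours $y\in U_i\setminus X$. For each of them choose a vertex $z_y$ with $xyz_y\in H$. By the pigeonhole principle there are an interval $I_i$ and a set $Y_i$ of at least $\beta^2n/4\ge\eps n$ of these neighbours such that $z_y\in I_i$ for all $y\in Y_i$.

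Let $Q_i$ consist of the pairs in $V_j\times V_k$ that meet $I_i$, together with those that do not form an edge of $H_0$ with any vertex of $Y_i$. By Definition \ref{def:dense}(ii),
$$|Q_i|\le\beta n^2+\eps n^2+|X|n\le2\beta n^2.$$
Suppose that $xab\in H$ with $ab\in(V_j\times V_k)\setminus Q_i$. Then $aby\in H_0$ for some $y\in Y_i$, and $z_y\notin\{a,b\}$. So $abx$, $aby$, $xyz_y$ form a copy of $F_5$, which is impossible. Hence the link of $x$ in $H_1$ lies in $Q_1\cup Q_2\cup Q_3$.

This set has size at most $6\beta n^2$, and it is determined by $P$, $H_0$ and the pairs $(Y_i,I_i)$. There are at most $2^n(2/\beta)^3\le e^{\beta Ln^2}$ choices for these pairs. This proves the Claim.

\medskip
The systems that give rise to $P$ therefore have total weight at most
$$\exp\big(LN_P+\rho+8\beta L|W|n^2\big).$$
Adding $W$ to $V_1$ shows that $N_P+|W||V_2||V_3|\le s(n)$. So for $W\neq\emptyset$ this weight is at most $\exp(L(s(n)-n^2/10)+\rho)$. If $W=\emptyset$ and $P$ is not balanced, then by \eqref{eq:unbal} it is at most $\exp(L(s(n)+n-n^2/12)+\rho)$. There are at most $4^n$ choices for $P$, and $n+\rho=o(Ln^2)$. The theorem follows.
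\end{proof}

\section{Proof of Theorem \ref{thm:dense}}

\subsection{Rigid systems}

We begin with two lemmas that are used in the lower bounds of both theorems.

Let $P$ be a partition. A set $G\subset K_P$ is \emph{$k$-rigid} if it has more than $k$ bad edges with respect to every partition $P'\ne P$. Suppose that $G$ is $k$-rigid and that $B$ is a set of $k$ bad triples. Then $P$ is the only partition for which $G\cup B$ has at most $k$ bad edges. Hence $\tau(G\cup B)=k$, and $G\cup B$ determines $P$, $B$ and $G$.

\begin{lemma}\label{lem:rigid}
Fix $k\ge0$. Let $P$ be balanced, and let $G$ be a random subset of $K_P$ that satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] Every $A\subset K_P$ with $|A|\ge n^2/2000$ contains at least $|A|/3$ triples that belong to $G$ independently, each with probability at least $1/(100n)$.
\item[(ii)] $G$ is a uniformly random $m'$-element subset, where $n^2/2000\le m'\le N_P$.
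\end{enumerate}
Then $G$ is $k$-rigid with probability $1-e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Let $P'\neq P$, and let $t\ge1$ be the least number of vertices that must be moved to turn $P$ into $P'$. At most $(2n)^t$ partitions have a given value of $t$. We claim that $|K_P\setminus K_{P'}|\ge tn^2/2000$.

Let $A_i$ be a largest intersection of $V_i$ with a part of $P'$, so that $|A_i|\ge n/12$. If two of the $A_i$ lie in the same part of $P'$, then all of the at least $(n/12)^3$ triples in $A_1\times A_2\times A_3$ are bad for $P'$. Otherwise, at least $t$ vertices lie outside $A_1\cup A_2\cup A_3$. Each such vertex, say in $V_i$, forms a bad triple for $P'$ with each of the at least $(n/12)^2$ pairs taken from the other two sets $A_j$. The claim follows in both cases.

Under (i), Chernoff's inequality shows that $G$ has at most $k$ edges in $K_P\setminus K_{P'}$ with probability $e^{-\Omega(tn)}$. A union bound over $P'$ gives the result. For (ii), a $(m'/N_P)$-random subset satisfies (i), and it has exactly $m'$ elements with probability at least $1/(N_P+1)$. Conditioning on this event gives the result.
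\end{proof}

A \emph{bad matching} is a set $B$ of pairwise disjoint triples $xyz$, each with $x,y$ in one part of $P$ and $z$ in another. We say that $G\subset K_P$ is \emph{compatible} with $B$ if, for each such $xyz\in B$, no edge of $G$ contains $xz$ or $yz$, and $G$ has no two edges of the form $xuv$, $yuv$.

\begin{lemma}\label{lem:compat}
If $G$ is compatible with a bad matching $B$, then $G\cup B$ is cancellative.
\end{lemma}

\begin{proof}
Suppose that $uva$ and $uvb$ are distinct edges and that a third edge contains $ab$. If one of the first two edges is in $B$, then the other is in $G$. So $uv$ is one of the pairs $xz$, $yz$ of that edge of $B$, contrary to compatibility. If both are in $G$, then $a$ and $b$ lie in the same part. So the third edge is in $B$ and $ab$ is its pair $xy$, which again contradicts compatibility.
\end{proof}

Let $M$ be the largest multinomial coefficient $\binom n{n_1,n_2,n_3}$, so that $M\ge3^n/\binom{n+2}2$. The number $E(n)$ of equitable partitions is $M/6$ if $3\mid n$, and $M/2$ otherwise. In particular $E(n)\ge3^n/n^3$.

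Every other partition has $N_P\le s(n)-n/4$. If it has a part of size less than $n/4$, this follows from \eqref{eq:unbal}. If not, move a vertex from its largest part to its smallest. Together with Lemma \ref{lem:rigid} for $k=0$, this gives
\begin{equation}\label{eq:Tn}
T(n)=(1+o(1))E(n)2^{s(n)}.
\end{equation}

\subsection{There is at most one bad pair}

For the rest of this section $p=1/2$. So weights are cardinalities, $D=1$, and $e^{-\Lambda}=2^{-\alpha n^2/60}$.

\begin{lemma}\label{lem:one}
All but at most $2^{s(n)}(2/3)^{n^2/9}$ members of $\Forb(n,F_5)$ have a balanced partition with at most one bad pair.
\end{lemma}

\begin{proof}
We have $(2/3)^{1/9}>2^{-0.066}$, so the systems excluded in Theorem \ref{thm:stable} are negligible. There are at most $3^n$ partitions. It therefore suffices to fix a balanced $P$ and to show that at most $2^{s(n)-0.07n^2}$ systems $H\in\Forb(n,F_5)$ are such that $J=J_P(H)$ has at least two edges and maximum degree at most $2\beta n$.

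By Lemma \ref{lem:sum}, those with $|J^*|\ge10^4$ number at most $2^{s(n)+1}\rho^{10^4}\le2^{s(n)-n^2/7}$.

Suppose that $|J^*|<10^4$. Then $2\cdot10^4$ vertices cover $J$, so there are $2^{O(n)}$ choices for $J$, and $|J|\le4\cdot10^4\beta n$. Hence there are at most $2^{n^2/10^4}$ choices for the set $B$ of bad edges. Fix $B$, choose two bad pairs, and for each choose an edge of $B$ containing it. Consider only the conflicts $\{xuv,yuv\}$ in which $xy$ is one of the two pairs and $u,v$ lie outside the chosen edges.

If the two pairs share a vertex, then for each $uv$ only $5$ of the $8$ subsets of the three triples involved are allowed. If the pairs are disjoint, then all these conflicts are disjoint, and $(3/4)^2<5/8$. In both cases there are at most $2^{N_P}(5/8)^{(1-o(1))n^2/9}$ choices for the crossing edges. Since $(5/8)^{1/9}<2^{-0.075}$, the lemma follows.
\end{proof}

\subsection{There is at most one bad edge}\label{sec:onepair}

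For part sizes $n_1,n_2,n_3$, put
$$g=g(n_1,n_2,n_3)=2^{(n_1-2)n_2n_3}\,3^{(n_2-1)n_3},$$
and let
$$A(n)=\sum\binom n{n_1,n_2,n_3}\binom{n_1}2n_2\,g(n_1,n_2,n_3).$$
The sum is over all $n_1+n_2+n_3=n$ with $|n_i-n/3|\le\sqrt n$ for each $i$.

\begin{lemma}\label{lem:A}
At least $(1-o(1))A(n)$ cancellative systems on $[n]$ have $\tau=1$. At most $(1+o(1))A(n)$ members of $\Forb(n,F_5)$ have a balanced partition with exactly one bad pair.
\end{lemma}

\begin{proof}
For the first statement, choose a balanced $P$ and a bad matching $\{xyz\}$. The parts can be labelled in exactly one way so that $x,y\in V_1$ and $z\in V_2$. Let $n_i=|V_i|$. Then exactly $g$ sets $G\subset K_P$ are compatible with $\{xyz\}$.

A uniformly random compatible $G$ satisfies Lemma \ref{lem:rigid}(i). Indeed, given $A$, discard the at most $n$ triples containing $xz$ or $yz$, and discard one triple from each pair $\{xuv,yuv\}$ contained in $A$. The remaining triples appear independently, each with probability at least $1/3$. So almost every compatible $G$ is $1$-rigid, and the first statement follows from Lemma \ref{lem:compat}.

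For the second statement, let $xy\subset V_1$ be the only bad pair of $H$. The bad edges are $xyz$ for $z$ in a nonempty set $Z\subset V_2\cup V_3$. Label the parts so that $|Z\cap V_2|\ge|Z\cap V_3|$. Let $k=\min\{3,|Z\cap V_2|\}$ and fix a $k$-element set $Z_0\subset Z\cap V_2$. For each $v\in V_3$ we count the ways in which $H$ can meet the set $\{xuv,yuv:u\in V_2\}$.

If $H$ contains none of these triples with $u\in Z_0$, there are at most $3^{n_2-k}$ ways, because for every other $u$ the triples $xuv$ and $yuv$ cannot both be edges. If $xzv\in H$ for some $z\in Z_0$, then $yuv\notin H$ for all $u\ne z$, since otherwise $xzv$, $xzy$, $yvu$ form a copy of $F_5$. The same holds with $x$ and $y$ exchanged. So this case gives at most $6\cdot2^{n_2}$ ways. Given $Z$, the number of choices for the crossing edges is therefore at most
\begin{equation}\label{eq:Z}
2^{(n_1-2)n_2n_3}\big(3^{n_2-k}+6\cdot2^{n_2}\big)^{n_3}=(1+o(1))\,3^{-(k-1)n_3}g .
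\end{equation}

The sets $Z$ of size one contribute at most $(1+o(1))n_2g$. The others contribute $o(g)$, as follows.
\begin{itemize}
\item If $k=3$, there are at most $2^{n_2+n_3}=o(3^{2n_3})$ choices for $Z$.
\item If $k=2$, there are at most $n^4=o(3^{n_3})$ choices for $Z$.
\item If $Z=\{z,z'\}$ with $z\in V_2$ and $z'\in V_3$, then no triple $zz'a$ with $a\in V_1\setminus\{x,y\}$ is an edge. This reduces \eqref{eq:Z} by a factor $2^{n_1-2}$, and there are at most $n^2$ such sets $Z$.
\end{itemize}
Summing over $xy$ and the labelled partitions proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
It remains to evaluate $A(n)$. Write $n=3k+r$ with $0\le r\le2$, and $n_i=k+a_i$. Put $\ell=\log_23$ and $\kappa=2-\ell\in(0,1)$. Then
$$\log_2g=n_1n_2n_3-\kappa n_2n_3-\ell n_3=\phi(n)-k\,h(a)+\big(a_1a_2a_3-\kappa a_2a_3-\ell a_3\big),$$
where $\phi(n)$ does not depend on $a=(a_1,a_2,a_3)$ and $h(a)=\frac12\|a\|^2-\kappa a_1$.

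We minimize $h$ over integer vectors with sum $r$. If $a_i\ge a_j+2$, then moving a unit from $a_i$ to $a_j$ decreases $h$ by at least $1-\kappa$. So the minimizers are
$$(0,0,0)\ \text{ for } r=0,\qquad(1,0,0)\ \text{ for }r=1,\qquad(1,1,0)\text{ and }(1,0,1)\ \text{ for }r=2.$$
Since $h$ grows quadratically, every other vector exceeds the minimum by $\Omega(1+\|a\|^2)$. The last bracket above is only $O(\sqrt n(1+\|a\|^2))$, and no multinomial coefficient exceeds $M$. Hence the other vectors contribute a fraction $e^{-\Omega(n)}$ of $A(n)$.

For each minimizer we have $n_1n_2n_3=s(n)$ and $n_2n_3=\lfloor n/3\rfloor\lfloor(n+1)/3\rfloor$, and $g=2^{s(n)}(3/4)^{n_2n_3}3^{-n_3}$. Thus
$$A(n)=(\gamma+o(1))\,M\,\frac{n^3}{54}\,2^{s(n)}\,3^{-k}\Big(\frac34\Big)^{\lfloor n/3\rfloor\lfloor(n+1)/3\rfloor},$$
where $\gamma=1$ for $r=0,1$ and $\gamma=1+\frac13$ for $r=2$.

The exceptional family in Lemma \ref{lem:one} has size $o(A(n))$. By Lemma \ref{lem:A}, we conclude that $|\Forb(n,F_5)|-T(n)=(1+o(1))A(n)$, and that almost all of the systems counted here are cancellative and have $\tau=1$. Dividing by \eqref{eq:Tn} gives the constants $c_n=\frac6{54},\frac2{54},\frac43\cdot\frac2{54}$.
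\end{proof}

\section{Proof of Theorem \ref{thm:sparse}}

By passing to subsequences, we may assume that $\mu\to c\in[0,\infty]$ and that $m=m(n)$ always lies in the same one of the ranges considered below. We write $s=s(n)$.

\subsection{Very few edges}

Suppose that $n\le m<n^2/1000$, so that $c=\infty$. Choose $m$ triples one at a time, each sharing no pair with an earlier one. At every step there are at least $\binom n3-3nm\ge0.16n^3$ choices. The resulting systems are cancellative, and there are at least $(0.16n^3)^m/m!$ of them. Since $T(n,m)\le3^n(n^3/27)^m/m!$, the proportion of tripartite systems is at most $3^n(4.32)^{-m}=o(1)$, as required.

From now on $m\ge n^2/1000$.

\subsection{Tripartite systems and weights}

Put
$$\Sigma=\sum_{P\text{ balanced}}\binom{N_P}m\ \ge\ E(n)\binom sm\ \ge\ \frac{3^n}{n^3}\binom sm.$$
By \eqref{eq:unbal}, a partition that is not balanced has $N_P\le s-n^2/13$. Hence it has $\binom{N_P}m\le\binom sm(N_P/s)^m\le\binom sme^{-2m/n}$, and all such partitions together contribute $o(\Sigma)$ systems. With Lemma \ref{lem:rigid}(ii) for $k=0$, this gives
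\begin{equation}\label{eq:Tnm}
T(n,m)=(1+o(1))\Sigma.
\end{equation}

Whenever we use weights in this section, we take $p=m/(s+1)$. Then $m$ is a most likely value of the binomial distribution with parameters $s$ and $p$, so $\binom sm\lambda^m\ge e^{Ls}/(s+1)$. Therefore every family $\cA$ of systems with $m$ edges satisfies
\begin{equation}\label{eq:convert}
|\cA|=\lambda^{-m}w(\cA)\le n^6\,\frac{w(\cA)}{3^ne^{Ls}}\,\Sigma.
\end{equation}
We have $pn=(3+o(1))d$ and $\mu=\frac13n^2de^{-d^2-2d}$. So if $c<\infty$, then
\begin{equation}\label{eq:d}
d^2\ge(2-o(1))\log n,
\end{equation}
and \eqref{eq:p} holds.

\subsection{Many edges}

Suppose that $d>\log n$. Then $c=0$ and $\Lambda\ge\frac12\log^2n$, so $\rho=o(n^{-6})$. By Theorem \ref{thm:stable} and Lemma \ref{lem:sum}, the $F_5$-free systems that are not tripartite have total weight at most
$$e^{L(s-n^2/13)}+3^ne^{Ls}(e^\rho-1)=o(n^{-6})\,3^ne^{Ls}.$$
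By \eqref{eq:convert} and \eqref{eq:Tnm}, only $o(T(n,m))$ of them have $m$ edges, as required.

From now on $d\le\log n$.

\subsection{Adding bad edges}

Put $q=27m/n^3=3d/n$ and $q_\pm=(1\pm n^{-1/3})q$. Let $P$ be balanced, so that $N_P=(1+O(1/n))n^3/27$. Uniformly for $0\le b\le n^{1/20}$,
\begin{equation}\label{eq:ratio}
\binom{N_P}{m-b}=\binom{N_P}m\prod_{i=0}^{b-1}\frac{m-i}{N_P-m+1+i}=(1+o(1))\,q^b\binom{N_P}m .
\end{equation}

Let $G_{m-b}$ be a uniformly random $(m-b)$-element subset of $K_P$, and let $G_\pm$ be a $q_\pm$-random subset of $K_P$. By Chernoff's inequality, each of the events $|G_-|>m-b$ and $|G_+|<m-b$ has probability $\exp(-\Omega(mn^{-2/3}))\le e^{-n}$. Hence, for every family $\cA$ that is closed under taking subsets,
\begin{equation}\label{eq:sandwich}
\Pr(G_+\in\cA)-e^{-n}\le\Pr(G_{m-b}\in\cA)\le\Pr(G_-\in\cA)+e^{-n}.
\end{equation}

\begin{lemma}\label{lem:lower}
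For each fixed $k\ge0$, at least $(1-o(1))\frac{\mu^k}{k!}\Sigma$ cancellative systems on $[n]$ have $m$ edges and $\tau=k$.
\end{lemma}

\begin{proof}
A balanced partition $P$ has $(1+o(1))(n^3/9)^k/k!$ bad matchings $B$ of size $k$. By Harris's inequality, $G_+$ is compatible with a given $B$ with probability at least
$$(1-q_+)^{2k(n/3+\sqrt n)}\,(1-q_+^2)^{k(n/3+\sqrt n)^2}=(1+o(1))e^{-k(d^2+2d)}.$$
This is $e^{-O(\log^2n)}$. So by \eqref{eq:sandwich} and Lemma \ref{lem:rigid}(ii), the probability that $G_{m-k}$ is both compatible with $B$ and $k$-rigid is at least $(1-o(1))e^{-k(d^2+2d)}$.

The resulting systems $G_{m-k}\cup B$ are cancellative by Lemma \ref{lem:compat}. By rigidity they have $\tau=k$, and none is counted twice. The lemma now follows from \eqref{eq:ratio} and the identity $qn^3/9=3m$.
\end{proof}

If $c=\infty$, then Lemma \ref{lem:lower} for $k=1$ and \eqref{eq:Tnm} prove the theorem. From now on $c<\infty$, so \eqref{eq:p} and \eqref{eq:d} hold.

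\subsection{The critical window}\label{sec:window}

We now prove an upper bound that matches Lemma \ref{lem:lower}.

\begin{lemma}\label{lem:few}
All but $o(\Sigma)$ members of $\Forb(n,m,F_5)$ have a balanced partition with at most $n^{1/20}$ bad edges.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:stable} and \eqref{eq:convert}, it suffices to prove the following for each balanced $P$. The $F_5$-free systems $H$ with more than $n^{1/20}$ bad edges, for which $J=J_P(H)$ has maximum degree at most $2\beta n$, have total weight $o(n^{-6})e^{Ls}$.

Let $u=n^{1/40}$. By Lemma \ref{lem:sum} and the bound $\rho\le n^{1/45}$, the systems with $|J^*|>u$ have weight at most $e^{Ls}\sum_{j>u}(e\rho/j)^j\le e^{Ls-u}$.

Suppose that $|J^*|\le u$. Since $D\ge\sqrt n$ in the present range, no vertex is saturated, and so $J=J^*$. There are at most $n^{2u}$ such graphs $J$, and each allows at most $nu$ bad triples. As $\lambda n\le4\log n$, these systems have weight at most
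$$e^{Ls}n^{2u}\sum_{b>u^2}\frac{(4u\log n)^b}{b!}\le e^{Ls-u}.\qedhere$$
\end{proof}

Fix a balanced $P$. Let $B$ be a set of at most $n^{1/20}$ bad triples and let $J=J_P(B)$, so that $|J|\le3n^{1/20}$. A pair of $J$ is \emph{isolated} if it meets no other pair of $J$. An edge $xyz\in B$ is \emph{plain} if $xy$ is an isolated pair of $J$ and $z$ lies in no pair of $J$. Let $\pl(B)$ be the number of plain edges.

\begin{lemma}\label{lem:plain}
There is $\theta=(1+o(1))e^{-2d}$, not depending on $P$ or $B$, such that uniformly in $P$ and $B$,
$$\Pr(B\cup G_-\text{ is $F_5$-free})\le(1+o(1))\,e^{-d^2|J|}\,\theta^{\pl(B)}+e^{-\sqrt n}.$$
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices covered by $B$, so that $|S|\le3n^{1/20}$. We first reveal the set $G_1$ of edges of $G_-$ with exactly one vertex in $S$.

The set $G_1$ must contain no conflict $\{xuv,yuv\}$ with $xy\in J$ and $u,v\notin S$. There are $|J|(n/3+O(\sqrt n))^2$ such conflicts, and each triple lies in at most $|J|$ of them. By \eqref{eq:janson}, $G_1$ avoids them all with probability at most
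$$\exp\big(-(1-O(n^{-1/3}))d^2|J|\big)=(1+o(1))e^{-d^2|J|}.$$

Let $t=\lceil n/d^2\rceil$. Call $G_1$ \emph{thin} if there are a vertex $y\in S$ and $t$ vertices $v\notin S$, all in one part not containing $y$, such that none of these pairs $yv$ lies in an edge of $G_1$. For a given choice of these vertices, at least $tn/4$ triples must be missing from $G_1$. Since $d\to\infty$ and $t\ge n/\log^2n$, the probability that $G_1$ is thin is at most
$$2|S|\binom nte^{-q_-tn/4}\le2|S|\big(ed^2e^{-d/2}\big)^t\le e^{-\sqrt n}.$$

Now condition on a value of $G_1$ that is not thin. Let $xyz$ be a plain edge. Then $z$ is not in the part of $x$ and $y$, so we may assume that $x,y\in V_1$ and $z\in V_2$. For all but at most $t$ vertices $v\in V_3\setminus S$ there is an edge $yuv\in G_1$, where $u\notin S$. For these $v$ the triple $xzv$ must be absent, because $xzv$, $xzy$, $yvu$ form a copy of $F_5$. The same holds with $x$ and $y$ exchanged.

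Each plain edge thus forbids at least $\frac{2n}3(1-4/d^2)$ crossing triples. These triples have two vertices in $S$, so they have not yet been revealed. Different plain edges forbid different triples. Indeed, the intersection of $xzv$ with $S$ is $\{x,z\}$, only $x$ lies in a pair of $J$, and this pair is $xy$. The conditional probability that all forbidden triples are absent is therefore at most $\theta^{\pl(B)}$, where
$$\theta=\exp\Big(-q_-\frac{2n}3\Big(1-\frac4{d^2}\Big)\Big)=(1+o(1))e^{-2d}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:upper}
$|\Forb(n,m,F_5)|\le(e^c+o(1))\Sigma$.
\end{lemma}

\begin{proof}
Fix a balanced $P$. We count the members of $\Forb(n,m,F_5)$ with at most $n^{1/20}$ bad edges according to their set $B$ of bad edges. There are $e^{o(\sqrt n)}$ choices for $B$, so the additive errors in \eqref{eq:sandwich} and Lemma \ref{lem:plain} sum to $o(1)$. By these two estimates and \eqref{eq:ratio}, the count is at most $((1+o(1))\Phi+o(1))\binom{N_P}m$, where
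$$\Phi=\sum_{|B|\le n^{1/20}}q^{|B|}\,e^{-d^2|J_P(B)|}\,\theta^{\pl(B)}.$$
In view of Lemma \ref{lem:few}, it suffices to show that $\Phi\le e^{c}+o(1)$ uniformly in $P$.

Fix a graph $J$ with $|J|\le3n^{1/20}$, and consider the terms with $J_P(B)=J$. Assign each edge of $B$ to one pair of $J$ that it contains.

Let $xy$ be an isolated pair. The edges of $B$ containing $xy$ contain no other bad pair, and there is at least one of them. Their third vertices lie among the at most $2n/3+\sqrt n$ vertices of the other two parts. Such an edge is plain unless its third vertex is one of the at most $2|J|$ vertices of $J$. So $xy$ contributes a factor at most
$$e^{-d^2}\Big((1+q\theta)^{2n/3+\sqrt n}(1+q)^{2|J|}-1\Big)\le e^{-d^2}\Big((2+o(1))de^{-2d}+n^{-1/2}\Big)=:\omega_1.$$
By \eqref{eq:d}, any other pair of $J$ contributes a factor at most
$$e^{-d^2}(1+q)^n\le e^{-d^2+3d}\le n^{-1.95}=:\omega_2.$$

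We now sum over $J$ by choosing its components. There are $(1+o(1))n^2/6$ choices for a component with one edge. There are at most $n^{k+1}(k+1)^{2k}$ choices for a component with $k$ edges. Hence
$$\log\Phi\le(1+o(1))\frac{n^2}6\,\omega_1+\sum_{2\le k\le3n^{1/20}}n^{k+1}(k+1)^{2k}\omega_2^k .$$
By \eqref{eq:d}, the first term equals $(1+o(1))\frac13n^2de^{-d^2-2d}+o(1)=c+o(1)$. The sum is at most $n\sum_{k\ge2}(16n^{-0.85})^k=o(1)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Only the case $d\le\log n$, $c<\infty$ remains. Summing Lemma \ref{lem:lower} over $k$ up to an arbitrarily large constant and comparing with Lemma \ref{lem:upper}, we obtain
$$|\Forb(n,m,F_5)|=(e^c+o(1))\Sigma .$$
By \eqref{eq:Tnm}, the proportion of tripartite systems tends to $e^{-c}$. Moreover, Lemma \ref{lem:lower} shows that for each fixed $k$ the proportion with $\tau=k$ is at least $e^{-c}c^k/k!-o(1)$. The numbers $e^{-c}c^k/k!$ sum to one, so each of these bounds is asymptotically an equality. This proves the Poisson limit and completes the proof.
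\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABL} I. Araujo, J. Balogh and H. Luo, On the maximum $F_5$-free subhypergraphs of a random hypergraph, \emph{Electron. J. Combin.} 30(4) (2023), P4.22.

\bibitem{BBHL} J. Balogh, J. Butterfield, P. Hu and J. Lenz, Mantel's theorem for random hypergraphs, \emph{Random Structures Algorithms} 48 (2016), 641--654.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709; arXiv:1204.6530.

\bibitem{BMSW} J. Balogh, R. Morris, W. Samotij and L. Warnke, The typical structure of sparse $K_{r+1}$-free graphs, \emph{Trans. Amer. Math. Soc.} 368 (2016), 6439--6485.

\bibitem{BM} J. Balogh and D. Mubayi, Almost all cancellative triple systems are tripartite, arXiv:0910.2941. Published as: Almost all triangle-free triple systems are tripartite, \emph{Combinatorica} 32 (2012), 143--169.

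\bibitem{Bol} B. Bollob\'as, Three-graphs without two triples whose symmetric difference is contained in a third, \emph{Discrete Math.} 8 (1974), 21--24.

\bibitem{EKR} P. Erd\H os, D. J. Kleitman and B. L. Rothschild, Asymptotic enumeration of $K_n$-free graphs, in \emph{Colloquio Internazionale sulle Teorie Combinatorie (Rome, 1973)}, Vol. II, 1976, 19--27.

\bibitem{FF} P. Frankl and Z. F\"uredi, A new generalization of the Erd\H os--Ko--Rado theorem, \emph{Combinatorica} 3 (1983), 341--349.

\bibitem{Gow} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.} 166 (2007), 897--946.

\bibitem{Hos} I. Hoshen, Random Tur\'an theorem for the Fano plane, arXiv:2607.28071.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{JPP} M. Jenssen, W. Perkins and A. Potukuchi, On the evolution of structure in triangle-free graphs, arXiv:2312.09202.

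\bibitem{KM} P. Keevash and D. Mubayi, Stability theorems for cancellative hypergraphs, \emph{J. Combin. Theory Ser. B} 92 (2004), 163--175.

\bibitem{NR} B. Nagle and V. R\"odl, The asymptotic number of triple systems not containing a fixed one, \emph{Discrete Math.} 235 (2001), 271--290.

\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, The counting lemma for regular $k$-uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006), 113--179.

\bibitem{OPT} D. Osthus, H. J. Pr\"omel and A. Taraz, For which densities are random triangle-free graphs almost surely bipartite?, \emph{Combinatorica} 23 (2003), 105--150.

\bibitem{PSch} Y. Person and M. Schacht, Almost all hypergraphs without Fano planes are bipartite, in \emph{Proc. 20th ACM--SIAM Symposium on Discrete Algorithms}, 2009, 217--226.

\bibitem{PSS} H. J. Pr\"omel, T. Schickinger and A. Steger, A note on triangle-free and bipartite graphs, \emph{Discrete Math.} 257 (2002), 531--540.

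\bibitem{PS} H. J. Pr\"omel and A. Steger, On the asymptotic structure of sparse triangle free graphs, \emph{J. Graph Theory} 21 (1996), 137--151.

\bibitem{RS} V. R\"odl and J. Skokan, Applications of the regularity lemma for uniform hypergraphs, \emph{Random Structures Algorithms} 28 (2006), 180--194.

\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992; arXiv:1204.6595.

\end{thebibliography}

\end{document}
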